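# When do scattering data determine a slowly decaying potential?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grudsky and Rybkin proved that the classical scattering data determine a long-range potential on the line under five hypotheses. We remove four of them and weaken the fifth. When all spectral singularities have finite order, we show that uniqueness holds if and only if no solution at nonnegative energy is square integrable on a half-line. For Wigner–von Neumann potentials this gives a sharp criterion in terms of the coefficients. We also prove that every summable potential is determined by its scattering data and one additional real number.

## 1. Introduction

Let $q\in L^1_{\rm loc}(\mathbb R)$ be real, and consider
$$-u''+qu=Eu,\qquad E=k^2. \tag{1}$$
The scattering data $S_q=\{R,(\kappa_n,c_n)\}$ consist of the right reflection coefficient, the negative eigenvalues $-\kappa_n^2$, and their norming constants.

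### Known results

The data determine $q$ in the class $(1+|x|)q\in L^1$ (Faddeev and Marchenko; see [DT]). Uniqueness can fail for $q=O(x^{-2})$ [ADM] and for Wigner–von Neumann potentials [R1, R2].

The best general long-range uniqueness theorem I know is that of Grudsky and Rybkin [GR, Theorem 1.2]. It assumes:

- **(H1)** the Jost solutions satisfy $e^{\mp ikx}\psi_\pm(x,\cdot)-1\in H^2$;
- **(H2)** $R$ is piecewise continuous;
- **(H3)** the supremum of the sizes of its jumps is less than $2$;
- **(H4)** $R\in L^2$;
- **(H5)** the discrete spectrum is finite.

For $q=Ax^{-1}\sin2\omega x+O(x^{-2})$ they deduce uniqueness if $|A|<2\omega$, $\omega^2$ is not a half-bound state, and $\psi_\pm$ are regular at $k=0$. They record two open problems. The first, from Aktosun and Klaus [AK], is to find extra data that restore uniqueness for $q\in L^1$. The second, due to Matveev, includes the inverse problem for $Ax^{-1}\sin2\omega x$ with arbitrary $A$.

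Beyond the short-range class, inverse scattering has also been carried out for certain Miura potentials [HMP], for reflectionless summable potentials [HMM], and for potentials in $L^1\cap L^2$ supported on a half-line [R3]. The 2026 paper [R3] leaves open whether a norming constant attached to zero energy can restore uniqueness. For Jacobi and CMV matrices there are function-theoretic uniqueness criteria [VY, GKPY] and a factorization theory of non-uniqueness [TT].

### Setting

Write $W(f,g)=fg'-f'g$, and let $N^+$ be the Smirnov class of $\mathbb C^+$. Call $q$ **admissible** if it satisfies (A1)–(A3).

**(A1)** For each $k\in\mathbb C^+$, equation (1) has solutions $\psi_\pm=e^{\pm ikx}y_\pm$ with $y_\pm\to1$ and $y_\pm'\to0$ as $x\to\pm\infty$.

Then (1) is limit point at both ends and nonoscillatory for $E<0$. So the operator is bounded below, with discrete negative spectrum $\{-\kappa_n^2\}$. Put $c_n=\|\psi_+(\cdot,i\kappa_n)\|_2^{-2}$ and $T=2ik/W(\psi_-,\psi_+)$.

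**(A2)** For each $x$, $y_\pm(x,\cdot)\in N^+$, and $y_\pm(x,i\kappa)\to1$ as $\kappa\to\infty$.

The boundary values of $\psi_\pm$ then solve (1) for a.e. real $k$; see §2.

**(A3)** $W(\overline{\psi_\pm},\psi_\pm)=\pm2ik$ a.e. on $\mathbb R$, $\sum\kappa_n<\infty$, and $BT\in N^+$, where $B(k)=\prod_n\frac{k-i\kappa_n}{k+i\kappa_n}$.

The coefficient $R$ is defined a.e. by $T\psi_-=\overline{\psi_+}+R\psi_+$.

This framework contains that of [GR]. There (H1) gives (A1) and (A2), while the scattering identities and the Blaschke–outer formula for $T$, which give (A3), are used as standing facts. It also contains the explicit class
$$\mathcal S=\{V+Q':\ V\in L^1,\ Q\in L^2\cap C_0\cap AC_{\rm loc},\ V,Q\text{ real}\},$$
where $C_0$ denotes the continuous functions vanishing at infinity. For $q\in\mathcal S$ the improper integral $\int_x^\infty q$ converges.

**Proposition.** *Every $q\in\mathcal S$ is admissible.*

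Let $E=\omega^2$ with $\omega\ge0$. We say that:

- $E$ is a **half-line eigenvalue** if (1) has a nonzero solution that is square integrable near $+\infty$ or near $-\infty$;
- $E$ has **finite order** if there is an integer $N\ge0$ such that, for every $x$, the functions $(k-\omega)^N\psi_\pm(x,k)$ are square integrable in a real neighbourhood of $\omega$;
- $E$ is **exceptional** if it is a half-line eigenvalue or does not have finite order.

### New results

**Theorem 1.** *Let $q$ be admissible.*

*(a) If $\psi_\pm(x,\cdot)\in L^2_{\rm loc}(\mathbb R)$ for every $x$, then no other admissible potential has the data $S_q$.*

*(b) The same conclusion holds if $q$ has no exceptional energy.*

*(c) If some $E_0\ge0$ is a half-line eigenvalue, then a continuum of admissible potentials have the data $S_q$. They can be chosen in $\mathcal S$ if $q\in\mathcal S$, and in $L^1$ if $q\in L^1$.*

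*Hence, when all $E\ge0$ have finite order, $S_q$ determines $q$ if and only if there is no half-line eigenvalue in $[0,\infty)$.*

Part (a) removes (H2)–(H5) and weakens (H1). Moreover, the competing potential need not satisfy (H1).

**Theorem 2.** *Let $q_0\in\mathcal S$ have at most one exceptional energy. If $q\ne\tilde q$ belong to $\mathcal S$ and both have the data $S_{q_0}$, then*
$$D(x)=\int_x^\infty(\tilde q-q)$$
*does not change sign and has only isolated zeros. Consequently $S_{q_0}$ and the single number*
$$\theta(q_0)=\int_0^\infty\min(x,1)\,q_0(x)\,dx$$
*determine $q_0$ in $\mathcal S$. This applies to every real $q_0\in L^1(\mathbb R)$.*

This answers the Aktosun–Klaus question as stated in [GR]. No assumption is made on the behaviour at $k=0$ or on the number of eigenvalues.

For the last theorem, let each of $p_+,p_-$ be a real function of mean zero that is either a trigonometric polynomial (with arbitrary real frequencies) or a locally integrable periodic function. With $\mathcal M$ denoting the mean value, put
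$$\gamma_\pm(\omega)=\frac{|\mathcal M(p_\pm e^{-2i\omega x})|}{2\omega},\qquad\omega>0.$$

**Theorem 3.** *Let $q=p_\pm(x)/x+v(x)$ for $\pm x\ge1$, with $v\in L^1$. Then $q\in\mathcal S$, and the following hold within $\mathcal S$.*

*(a) If $\gamma_\pm(\omega)\le\frac12$ for all $\omega$ and both signs, then $S_q$ and $\theta(q)$ determine $q$.*

*(b) If $v=O(x^{-2})$, then $S_q$ determines $q$ if and only if all $\gamma_\pm(\omega)\le\frac12$ and $0$ is not a half-line eigenvalue.*

*(c) If $v=d_\pm x^{-2}+O(|x|^{-2-\epsilon})$ as $x\to\pm\infty$, with $\epsilon>0$, then $S_q$ determines $q$ if and only if, for both signs,*
$$\sup_{\omega>0}\gamma_\pm(\omega)\le\tfrac12\qquad\text{and}\qquad d_\pm\le\tfrac34+2\sum_{\omega>0}\gamma_\pm(\omega)^2 .$$

*(d) The potential $q=Ax^{-1}\sin2\omega x$ is determined by $S_q$ if and only if $|A|\le2\omega$. For every real $A$ it is determined by $S_q$ and $\theta(q)$.*

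The example $q=2/(1+x^2)$ shows that the extra number in Theorem 2 is needed, even within $L^1$. These are uniqueness theorems. I do not treat reconstruction, the KdV evolution, or the missing data when there are several exceptional energies.

The comparison matrix in §3 is the classical device of the method of spectral mappings. Section 4 uses double commutation [GT], which was applied to embedded eigenvalues and scattering data in [R2]. The approximation in §5 is modelled on [TT]. Section 6 adapts the idea of de Branges' proof of his ordering theorem [dB].

## 2. Preliminaries

Let $dm=dk/(\pi(1+k^2))$. We use the following classical facts.

**(F1)** [G, RR] The class $N^+$ is an algebra containing all Herglotz functions and all outer functions. It is preserved by composition with holomorphic maps of half-planes, and by division by a Blaschke product when the quotient is analytic. It contains every analytic function dominated by $C+|f|$ with $f\in N^+$. It is complete in the metric $\operatorname{dist}(f,g)=\int\log(1+|f-g|)\,dm$. Convergence in this metric implies locally uniform convergence.

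**(F2)** If $h\in N^+$ has real, integrable boundary values on a bounded open interval $I$, then $h$ continues across $I$ by reflection. Indeed, $h$ is the product of a function in $H^1(m)$ and an outer function unimodular on $I$. So $h(\cdot+i\epsilon)\to h$ in $L^1_{\rm loc}(I)$, and Morera's theorem applies.

**(F3)** An entire function that is of Smirnov class in both half-planes has zero exponential type (Krein; see [RR, Ch. 6]). An entire function of zero exponential type that is bounded on a line is constant.

**(F4)** [dB, Lemma 8] If $F,G$ are entire of zero exponential type and $\min(|F(z)|,|G(z)|)\le C/|\operatorname{Im}z|$ for all nonreal $z$, then $F\equiv0$ or $G\equiv0$.

Let $q$ be admissible. Write $\Phi(x,E)$ for the transfer matrix of (1) from $0$ to $x$, and $\vec f=(f,f')^{\mathsf T}$. Any solution satisfies
$$f(x+h)=\mathsf c(k)f(x)+\mathsf s(k)f'(x), \tag{2}$$
where $e^{ik|h|}\mathsf c$ and $e^{ik|h|}\mathsf s$ are entire and bounded in $\mathbb C^+$. For small $h\neq0$, the function $\mathsf s$ has no zeros in $\mathbb C^+$ or on a prescribed compact real interval. Also $e^{-\kappa|h|}|\mathsf s(i\kappa)|\sim1/(2\kappa)$. Hence $e^{ik|h|}\mathsf s$ is outer.

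Taking $\pm h>0$ in (2) gives $e^{\mp ikx}\psi_\pm'(x,\cdot)\in N^+$. So the Cauchy data of $\psi_\pm$ have boundary values, which define solutions of (1). Formula (2) also transfers local square integrability in $k$ from the solutions to their $x$-derivatives.

Put $\psi=\psi_+$ and $\phi=T\psi_-$, so that $W(\phi,\psi)=2ik$. Both are replaced by their complex conjugates under $k\mapsto-\bar k$. By (A3),
$$\phi=\bar\psi+R\psi,\qquad |T|^2+|R|^2=1\qquad\text{a.e. on }\mathbb R. \tag{3}$$
The Green function is $\phi(x)\psi(x')/(-2ik)$ for $x\le x'$. Its residue at an eigenvalue gives
$$\operatorname*{Res}_{k=i\kappa_n}\phi(x,k)=ic_n\psi(x,i\kappa_n). \tag{4}$$

By standard Weyl theory [T, Ch. 9], $\psi_\pm'/\psi_\pm\sim\mp\kappa$ as $k=i\kappa\to i\infty$, and
$$g_x(E):=\frac{\phi(x)\psi(x)}{-2ik}=\int\frac{d\mu_x(\lambda)}{\lambda-E}.$$
Here $\mu_x\ge0$ has support bounded below, and $\int(1+|\lambda|)^{-1}d\mu_x<\infty$. For $z\in\mathbb C$, (3) gives
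$$2\operatorname{Re}\big((\bar z+Rz)z\big)=|\bar z+Rz|^2+|T|^2|z|^2. \tag{5}$$
Thus the absolutely continuous part of $\mu_x$ is $\frac1{2\pi}|T|^2(|\psi_+|^2+|\psi_-|^2)\,dk$, $k>0$. Together with (2), this shows that every admissible potential satisfies
$$T\psi_\pm(x,\cdot),\ T\psi_\pm'(x,\cdot)\in L^2_{\rm loc}(\mathbb R). \tag{6}$$
In particular, $\omega^2$ has finite order whenever $|T(k)|\ge c|k-\omega|^N$ near $\omega$.

## 3. Uniqueness: proof of Theorem 1(a) and (b)

Let $q,\tilde q$ be admissible with the same data. Tildes mark objects belonging to $\tilde q$. Define the matrix $P(x,E)$ by
$$P\vec\phi=\vec{\tilde\phi},\qquad P\vec\psi=\vec{\tilde\psi}.$$
Then $\det P=1$ and $P(x,E)=\tilde\Phi(x,E)P(0,E)\Phi(x,E)^{-1}$. So the singular points of $P$ in $E$ do not depend on $x$.

Up to sign, the entries of $2ikP$ are
$$f=\tilde\psi^{(j)}\phi^{(l)}-\tilde\phi^{(j)}\psi^{(l)},\qquad j,l\in\{0,1\},$$
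and $j=l=0$ gives $2ikP_{12}$. By (4), $f$ has no poles in $\mathbb C^+$. Since $Bf\in N^+$, we get $f\in N^+$. In particular, $P$ is analytic in $\mathbb C\setminus[0,\infty)$, and $P(x,\bar E)=\overline{P(x,E)}$.

**Lemma 1.** *If $\omega^2$ has finite order for $q$, then $P$ is meromorphic near $\omega^2$. If one can take $N=0$, then $P$ is analytic there.*

*Proof.* By (3), the boundary values of $f$ are purely imaginary. Since $|T|=|\tilde T|$ a.e.,
$$|f|\le|\tilde T\tilde\psi_+^{(j)}|\,|\psi_-^{(l)}|+|\tilde T\tilde\psi_-^{(j)}|\,|\psi_+^{(l)}| .$$
By (6) for $\tilde q$, the function $(k-\omega)^Nf$ is integrable near $\omega$. By (F2) and symmetry, $f$ continues meromorphically across the real axis near $\pm\omega$, with $f(\bar k)=-\overline{f(k)}$. The continuation is analytic if $N=0$.

Since also $f(-\bar k)=\overline{f(k)}$, the continuation is odd. So $f/k$ is a single-valued meromorphic function of $E$ near $\omega^2$. When $N=0$ it is analytic, including in the case $\omega=0$. ∎

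**Lemma 2.** *If $P$ has a pole at $E_0\ge0$, then $E_0$ is a half-line eigenvalue of $q$.*

*Proof.* Work at $x=0$ with $E=E_0+i\epsilon$, $\epsilon\downarrow0$. If the pole has order $n\ge1$, then some row of $(E-E_0)^nP$ equals $\ell+O(\epsilon)$, where $\ell\ne0$ is a real row vector.

For a unit vector $e\in\mathbb C^2$, put $\iota(e)=\operatorname{Im}(e_2\bar e_1)$. For unit vectors we have the elementary inequalities
$$|\iota(e)-\iota(e')|\le|\det(e,e')|\le C(|\ell e|+|\ell e'|). \tag{7}$$
Taking $e'=\bar e$ gives $|\iota(e)|\le C|\ell e|$.

Let $u_\pm$ be multiples of $\psi_\pm$ whose Cauchy data $e_\pm$ at $0$ are unit vectors. Green's identity gives
$$\pm\iota(e_\pm)=\epsilon\int_{\mathbb R_\pm}|u_\pm|^2\ge c\epsilon .$$
The same holds for $\tilde q$. So (7) gives $|\det(\tilde e_-,\tilde e_+)|\ge c\epsilon$.

Suppose $E_0$ is not a half-line eigenvalue of $q$. By compactness and Fatou's lemma, $\int_{\mathbb R_\pm}|u_\pm|^2\to\infty$. Hence $\delta_\pm=|\ell e_\pm|$ satisfy $\delta_\pm/\epsilon\to\infty$. It follows that $\|Pe_\pm\|\ge\frac12\epsilon^{-n}\delta_\pm$ for small $\epsilon$. Since $\tilde e_\pm$ is proportional to $Pe_\pm$,
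$$|\det(\tilde e_-,\tilde e_+)|=\frac{|\det(e_-,e_+)|}{\|Pe_-\|\,\|Pe_+\|}\le C\epsilon^{2n}\Big(\frac1{\delta_+}+\frac1{\delta_-}\Big)=o(\epsilon).$$
This is a contradiction. ∎

**Lemma 3.** *If $P$ is analytic in $\mathbb C\setminus\{E_0\}$, then $P_{12}(x,E)\to0$ as $|E|\to\infty$. If $P$ is entire, then $q=\tilde q$.*

*Proof.* Let $h$ be the entire part of the Laurent series of $P_{12}$ at $E_0$. In $\mathbb C^+$ we have $|h(k^2)|\le C+|kP_{12}(x,k^2)|$. By (F1) and (F3), the even function $h(k^2)$ has zero exponential type. By (A2),
$$P_{12}=\tilde g_x\,\psi/\tilde\psi-g_x\,\tilde\psi/\psi\to0\qquad(k=i\kappa\to i\infty).$$
So $h=0$ by (F3).

If $P$ is entire, then $P_{12}\equiv0$. For nonreal $E$ the functions $\psi,\tilde\psi$ have no zeros, so $\phi/\psi=\tilde\phi/\tilde\psi$ for all $x$. Differentiating in $x$ gives $\psi^2=\tilde\psi^2$. Hence $\tilde\psi=\pm\psi$ and $q=\tilde q$. ∎

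By Lemmas 1 and 2, **$P$ is analytic at every energy that is not exceptional for $q$.** Lemma 3 now proves Theorem 1(b). Part (a) follows from Lemma 1 with $N=0$ and Lemma 3. ∎

## 4. Non-uniqueness: proof of Theorem 1(c)

Let $u\ne0$ be a real solution at $E_0\ge0$ that is square integrable near one end. For $t>0$ put
$$\tau=1+t\int_{-\infty}^xu^2\qquad\text{or}\qquad\tau=1+t\int_x^\infty u^2,$$
according to that end. Thus $\tau'=su^2$ with $s=\pm t$. Define $\tilde q=q-2(\log\tau)''$.

**Step 1: $\|\vec u\|^2/\tau\to0$ as $|x|\to\infty$.** Near $\pm\infty$, put $r=y_\pm'/y_\pm$ at $k=i$. Then $r\to0$ and $q=r'+r^2\mp2r$. So $(u,u'-ru)$ solves a first-order system whose coefficient matrix tends to that of $-u''=E_0u$.

If $|x_n|\to\infty$, a subsequence of $u(x_n+\cdot)/\|\vec u(x_n)\|$ therefore converges locally uniformly to a nonzero free solution. Such a solution is not square integrable on either half-line. By Fatou's lemma, $\tau(x_n)/\|\vec u(x_n)\|^2\to\infty$ along the subsequence. This proves the claim.

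**Step 2: $\tilde q$ is admissible and has the same data.** If $f$ solves (1) with $E\ne E_0$, direct differentiation shows that
$$\mathcal Df=f-\frac{su}{\tau}\,\frac{W(u,f)}{E_0-E}$$
solves the equation with potential $\tilde q$. On Cauchy data, $\mathcal D$ acts by the matrix
$$\begin{pmatrix}1&0\\-su^2/\tau&1\end{pmatrix}\left[I-\frac{s}{\tau(E_0-E)}\binom{u}{u'}\,(-u',\ u)\right].$$
This matrix has determinant $1$, is real for real $E$, and has entries in $N^+$ as functions of $k$. By Step 1 it tends to $I$ as $|x|\to\infty$.

Hence (A1) holds with $\tilde\psi_\pm=\mathcal D\psi_\pm$. Condition (A2) follows from $e^{\mp ikx}\psi_\pm'\in N^+$ and $\psi_\pm'/\psi_\pm=O(\kappa)$. Wronskians are preserved, so $\tilde T=T$ and (A3) holds. Applying $\mathcal D$ to (3) and (4) gives $\tilde R=R$ and $\tilde c_n=c_n$. Different $t$ give different potentials, because $\int_x^\infty(\tilde q-q)=2su^2/\tau$.

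**Step 3: the classes $\mathcal S$ and $L^1$ are preserved.** Let $q=V+Q'$ and $U=V-Q^2\in L^1$. With $u^{[1]}=u'-Qu$, equation (1) reads
$$u'=Qu+u^{[1]},\qquad (u^{[1]})'=(U-E)u-Qu^{[1]}. \tag{8}$$
After reflecting $x$ and rescaling $u$, we may assume $\tau'=u^2$. The functions $\alpha=u/\sqrt\tau$ and $\beta=u^{[1]}/\sqrt\tau$ tend to $0$ at $\pm\infty$ and satisfy
$$\alpha'=\beta+Q\alpha-\tfrac12\alpha^3,\qquad\beta'=(U-E_0)\alpha-Q\beta-\tfrac12\alpha^2\beta .$$
Hence $(\alpha\beta)'=\beta^2+(U-E_0)\alpha^2-\alpha^3\beta$.

If $E_0>0$, put $H=\beta^2+E_0\alpha^2$ and $\Lambda=(2E_0-\alpha\beta)H$. Then $H'=-\alpha^2H+O(|U|+|Q|H)$, and so
$$\Lambda'=-H^2+O(H^3+|U|+|Q|H).$$

If $E_0=0$, put $H=(\beta^2+\alpha^6/6)^{1/3}>0$. Then $\alpha^2=O(H)$, $\alpha\beta=O(H^2)$, and
$$(H^3)'=-\alpha^2\big(\beta^2-\alpha^3\beta+\tfrac12\alpha^6\big)+2U\alpha\beta+Q(\alpha^6-2\beta^2).$$
The first bracket is comparable to $H^3$. Therefore
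$$H'\le-c\alpha^2H+C(|U|+|Q|H),\qquad(\alpha\beta/H)'=H^2+O(\alpha^2H+|U|+|Q|H).$$
In this case put $\Lambda=KH-\alpha\beta/H$ with a large constant $K$.

In both cases $\Lambda$ is bounded, and $\Lambda'\le-\frac12H^2+C(|U|+Q^2)$ for large $|x|$. So $H\in L^2$, and $\tilde q=V+(Q-2\alpha^2)'\in\mathcal S$.

If $q\in L^1$, take $Q=0$. Solutions at positive energy are then asymptotically free, so $E_0=0$. Hence $\tilde q-q=-4\alpha\beta+2\alpha^4=O(H^2)$ is integrable. ∎

## 5. Proof of the Proposition

Let $q=V+Q'\in\mathcal S$. We will also prove that, as $k=i\kappa\to i\infty$,
$$y_+(x,i\kappa)=1+\frac1{2\kappa}\int_x^\infty q+o(\kappa^{-1}),\qquad\frac{\psi_\pm'}{\psi_\pm}=\mp\kappa+o(1), \tag{9}$$
and that, for a.e. real $k$,
$$\|\vec\psi_\pm(0,k)\|\le(1+|k|)\sup_{\pm x\ge0}\|\Phi(x,k^2)\|. \tag{10}$$
We treat $\psi_+$; the case of $\psi_-$ follows by reflection.

Choose points $x_n$, $n\in\mathbb Z$, with $x_0=0$, $x_{n+1}-x_n\ge2$ and $\sum|Q(x_n)|<\infty$. Subtract $\sum Q(x_n)(1-|x-x_n|)_+$ from $Q$ and add its derivative to $V$. We may thus assume $Q(x_n)=0$ for all $n$. Then $q_{j,n}=q1_{[x_j,x_n]}$ is obtained by truncating both $V$ and $Q$. Put $\varepsilon_{j,n}=\int_{x_j}^{x_n}(|V|+Q^2)$.

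**Step 1: Jost solutions.** The function $r=y_+'/y_+$ should solve $r'+2ikr+r^2=q$. With $\mathcal Kf(x)=\int_x^\infty e^{2ik(t-x)}f(t)\,dt$, it suffices to solve
$$r=r_0+\mathcal K(r^2),\qquad r_0=Q+2ik\mathcal KQ-\mathcal KV .$$
Let $X=(L^2\cap C_0)[x_*,\infty)$, normed by the larger of the two norms. Then $\|\mathcal K(fg)\|\le\|f\|\|g\|/(2\operatorname{Im}k)$. If $\|r_0\|\le\frac14\operatorname{Im}k$, the contraction principle gives a solution with $\|r\|\le2\|r_0\|$, depending continuously on $r_0$. For $k$ in a compact subset of $\mathbb C^+$, this smallness holds when $x_*$ is large.

Integrating the Riccati equation shows that $\int_x^\infty r$ converges. So $y_+=\exp(-\int_x^\infty r)$ gives (A1), and
$$-2ik\log y_+(x,k)=r(x)+\int_x^\infty q-\int_x^\infty r^2 .$$
By this formula, the Cauchy data of the Jost solutions of the truncations converge to those of $q$, locally uniformly in $\mathbb C^+$.

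For any fixed $x_*$ we have $\|r_0\|\to0$ as $k=i\kappa\to i\infty$. This is because $2\kappa\mathcal K$ is an approximate identity and $\mathcal KV\to0$ in $X$. This proves (9).

**Step 2: compactly supported pieces.** The Lieb–Thirring inequality $\sum\kappa_l(v)\le\frac12\int|v|$ [HLT] and the form bound $-\partial^2+Q'\ge-\frac12\partial^2-2Q^2$ give
$$\sum_l\kappa_l(V+Q')\le C\int(|V|+Q^2). \tag{11}$$

To the left of its support, the right Jost solution of $q_{j,n}$ equals $\mathsf ae^{ikx}+\mathsf be^{-ikx}$. Let $B_{j,n}$ be its Blaschke product. By the classical theory [DT], $|\mathsf a|^2-|\mathsf b|^2=1$ on $\mathbb R$, and $B_{j,n}/\mathsf a$ is outer, bounded by $1$, and positive at $i$. The first trace formula reads
$$\frac1\pi\int_{\mathbb R}\log|\mathsf a|\,dk=\frac12\int q_{j,n}+2\sum_l\kappa_l(q_{j,n}).$$
By (11), the right side is at most $C\varepsilon_{j,n}$.

The matrices $Z_{j,n}=\begin{pmatrix}\mathsf a&\bar{\mathsf b}\\ \mathsf b&\bar{\mathsf a}\end{pmatrix}$ satisfy $Z_{0,n}=Z_{0,j}Z_{j,n}$ and $1\le\|Z_{j,n}\|\le2|\mathsf a|$.

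Let $n>j\to\infty$. The functions $B_{j,n}$ and $B_{j,n}/\mathsf a$ are bounded by $1$, and their values at $i$ tend to $1$. So both tend to $1$ in $L^2(m)$. Hence $Z_{j,n}\to I$ in $m$-measure. Moreover,
$$\log\|Z_{0,n}\|\le\log\|Z_{0,j}\|+\log2+\log|\mathsf a_{j,n}|,$$
and the last term is uniformly small in $L^1(m)$ for large $j$. So the family $\log\|Z_{0,n}\|$ is uniformly integrable.

It follows that $Z_{0,n}-Z_{0,j}=Z_{0,j}(Z_{j,n}-I)$ tends to $0$ in measure, and then in the metric $\operatorname{dist}$. The Cauchy data at $0$ of the right Jost solution of $q_{0,n}$ are $\mathsf a+\mathsf b$ and $ik(\mathsf a-\mathsf b)$. They therefore converge in $N^+$, and by Step 1 their limit is $\vec\psi_+(0,\cdot)$.

Since $\mathcal S$ is translation invariant, (A2) follows. A subsequence converges a.e. on $\mathbb R$, which gives the Wronskian identity in (A3). It also gives (10), because $\|\Phi^{-1}\|=\|\Phi\|$.

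**Step 3: the transmission coefficient.** By (11), $\sum\kappa_l<\infty$. Let $T_n$, $B_n$ and $\kappa_l^{(n)}$ belong to $q_{-n,n}$, with the $\kappa_l^{(n)}$ in decreasing order and padded with zeros. Then $|B_nT_n|\le1$, and $1/T_n\to1/T$ locally uniformly. By (11) and Hurwitz's theorem, $\kappa_l^{(n)}\to\kappa_l$.

Fix $j$, and for $n>j$ write
$$2(-\partial^2+q_{-n,n})=(-\partial^2+2q_{-j,j})+\big(-\partial^2+2(q_{-n,n}-q_{-j,j})\big).$$
The first operator on the right has finitely many negative eigenvalues, say $L$. By min–max and (11),
$$\sum_{l>L}\kappa_l^{(n)}\le C(\varepsilon_{-n,-j}+\varepsilon_{j,n}).$$
So $\kappa^{(n)}\to\kappa$ in $\ell^1$. Hence $B_n\to B$ and $|BT|\le1$. ∎

## 6. Proof of Theorem 2

Let $E_0$ be the exceptional energy of $q_0$, or any point of $[0,\infty)$ if there is none. By §3, the matrices comparing $q_0$ with $q$ and with $\tilde q$ are analytic off $E_0$. Hence so is the matrix $P$ comparing $q$ with $\tilde q$. Put
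$$a_x=\frac{\tilde\phi(x)\psi(x)}{-2ik},\qquad b_x=\frac{\tilde\psi(x)\phi(x)}{-2ik}.$$
Then
$$a_x-b_x=P_{12}(x,\cdot),\qquad a_xb_x=g_x\tilde g_x. \tag{12}$$
We will show that one of $g_x+\tilde g_x-2a_x$ and $g_x+\tilde g_x-2b_x$, the same one for all $x$, is the Cauchy transform of a positive measure.

**Step 1: removing the singularities away from $E_0$.** With Cauchy data taken at $0$, let
$$M(E)=\frac{\vec\phi\,\vec\psi^{\,\mathsf T}+\vec\psi\,\vec\phi^{\,\mathsf T}}{-4ik}$$
be the Weyl matrix of $q$. It is a Herglotz matrix function, with a real positive semidefinite measure $\rho$. We have $\vec\phi\,\vec\psi^{\,\mathsf T}/(-2ik)=M+J$, where $J$ is constant, real and antisymmetric.

Let $\ell_x$ and $\tilde\ell_x$ be the first rows of $\Phi(x,E)$ and $\tilde\Phi(x,E)P(0,E)$. They are analytic off $E_0$ and real on the real axis, and
$$g_x=\ell_xM\ell_x^{\mathsf T},\quad\tilde g_x=\tilde\ell_xM\tilde\ell_x^{\mathsf T},\quad a_x=\tilde\ell_x(M+J)\ell_x^{\mathsf T},\quad b_x=\tilde\ell_x(M-J)\ell_x^{\mathsf T}.$$

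If $h$ is analytic near the support of a compactly supported measure $\sigma$, then $h(E)\int\frac{d\sigma}{\lambda-E}-\int\frac{h\,d\sigma}{\lambda-E}$ is analytic there. Applying this locally, we get $d\mu_x=\ell_x\,d\rho\,\ell_x^{\mathsf T}$ and $d\tilde\mu_x=\tilde\ell_x\,d\rho\,\tilde\ell_x^{\mathsf T}$ off $E_0$.

Define $d\nu_x=\tilde\ell_x\,d\rho\,\ell_x^{\mathsf T}$ off $E_0$, with no mass at $E_0$. Positivity of $\rho$ gives
$$2|\nu_x|\le\mu_x+\tilde\mu_x. \tag{13}$$
So $C_x(E)=\int(\lambda-E)^{-1}d\nu_x$ converges. By the same local argument, $a_x-C_x$ and $b_x-C_x$ are analytic in $\mathbb C\setminus\{E_0\}$.

**Step 2: growth.** The two half-planes in $E$ correspond to the two quadrants of $\mathbb C^+$ in $k$. In each quadrant, every factor of $B$ is outer and bounded by $1$. By monotone convergence, $B$ is outer there. By (A2), (A3) and (F1), the functions $a_x-C_x$ and $b_x-C_x$ are therefore of Smirnov class in both $E$-half-planes.

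Put $\zeta=1/(E_0-E)$. The Laurent expansion writes each of these functions as an entire function of $E$ plus a principal part. The principal part is an entire function of $\zeta$ vanishing at $0$. Each summand is dominated by a constant plus the modulus of the sum. By (F1) and (F3), each has zero exponential type in its own variable.

Denote the principal parts of $a_x-C_x$ and $b_x-C_x$ by $F_x(\zeta)$ and $G_x(\zeta)$. They have real coefficients.

**Step 3: a dichotomy.** Let $u$ be a real normalized $L^2(\mathbb R)$ eigenfunction of $q$ at $E_0$, or $u=0$ if there is none. Define $\tilde u$ likewise, and put $w=u\tilde u$. Call $F_x$ or $G_x$ *good* if it equals $\eta\zeta$ with $|\eta|\le|w(x)|$.

*Claim: for all $x,x'$, at least one of $F_x$ and $G_{x'}$ is good.*

We have
$$a_xb_{x'}=\frac{\tilde\phi(x)\tilde\psi(x')}{-2ik}\cdot\frac{\phi(x')\psi(x)}{-2ik}.$$
The second factor equals $\ell_{x'}(M+J)\ell_x^{\mathsf T}$. It is $O(1/|\operatorname{Im}E|)$ on bounded sets. After division by $\zeta$, it tends to $u(x)u(x')$ as $\zeta\to\pm i\infty$. The first factor behaves in the same way, by the Weyl theory of $\tilde q$. Hence
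$$|a_xb_{x'}|\le\frac{C}{|\operatorname{Im}E|^2}\quad(|\zeta|\ge1),\qquad\frac{a_xb_{x'}}{\zeta^2}\to w(x)w(x')\quad(\zeta\to\pm i\infty). \tag{14}$$

The differences $a_x-F_x$ and $b_{x'}-G_{x'}$ are $O(1/|\operatorname{Im}E|)$ for $|\zeta|\ge1$. They are $o(|\zeta|)$ as $\zeta\to\pm i\infty$, because $\nu_x$ and $\nu_{x'}$ have no mass at $E_0$. Since $\operatorname{Im}E=\operatorname{Im}\zeta/|\zeta|^2$, the bound in (14) gives
$$\min(|F_x(\zeta)|,|G_{x'}(\zeta)|)\le C|\zeta|^2/|\operatorname{Im}\zeta|\qquad(|\zeta|\ge1).$$
Subtract the linear Taylor terms from $F_x$ and $G_{x'}$, and divide by $\zeta^2$. The resulting entire functions satisfy the hypotheses of (F4). So $F_x$ or $G_{x'}$ is linear.

Suppose $F_x=\eta\zeta$; the other case is symmetric. If $F_x$ is not good, then $|\eta|>|w(x)|$. By (14), $G_{x'}(\zeta)/\zeta\to w(x)w(x')/\eta$ as $\zeta\to\pm i\infty$. By (F3), $G_{x'}/\zeta$ equals this constant, whose modulus is at most $|w(x')|$. This proves the claim.

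It follows that either all $F_x$ are good or all $G_x$ are good. Put $f_x=a_x$ in the first case and $f_x=b_x$ otherwise. Let $\eta_x\zeta$ be the corresponding principal part.

**Step 4: positivity.** By (12) and Lemma 3, both $a_x$ and $b_x$ tend to $0$ as $E\to\pm i\infty$. So does $C_x$. By Step 2 and (F3), the entire part of $f_x-C_x$ vanishes. Hence
$$g_x+\tilde g_x-2f_x=\int\frac{d\sigma_x(\lambda)}{\lambda-E},\qquad\sigma_x=\mu_x+\tilde\mu_x-2\nu_x-2\eta_x\delta_{E_0}. \tag{15}$$
The measure $\sigma_x$ is nonnegative off $E_0$ by (13). Its mass at $E_0$ is $u(x)^2+\tilde u(x)^2-2\eta_x\ge0$.

At $E=-\kappa^2$, (9) shows that $g_x$ and $\tilde g_x$ both equal $\frac1{2\kappa}+o(\kappa^{-2})$. It also gives
$$a_x=\tilde g_x\frac{\psi}{\tilde\psi}=\frac1{2\kappa}-\frac{D(x)}{4\kappa^2}+o(\kappa^{-2}),\qquad b_x=g_x\frac{\tilde\psi}{\psi}=\frac1{2\kappa}+\frac{D(x)}{4\kappa^2}+o(\kappa^{-2}).$$
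Multiply (15) by $\kappa^2$ and let $\kappa\to\infty$. We obtain
$$\pm D(x)=2\sigma_x(\mathbb R)\ge0,$$
with a sign independent of $x$.

**Step 5: the zeros of $D$.** For a.e. $E>0$ the difference $a_x-b_x$ is real. So the density of $\sigma_x$ is
$$\frac1\pi\operatorname{Im}(g_x+\tilde g_x-a_x-b_x)=\frac1{2\pi k}\operatorname{Re}\big((\phi-\tilde\phi)(\psi-\tilde\psi)\big).$$
Applying (5) with $z=\psi-\tilde\psi$ yields
$$|D(x)|\ge\frac1\pi\int_0^\infty|T(k)|^2\,|\psi(x,k)-\tilde\psi(x,k)|^2\,dk .$$

If $D(x)=0$, then $\psi(x,\cdot)=\tilde\psi(x,\cdot)$ a.e., and $\phi(x,\cdot)=\tilde\phi(x,\cdot)$ a.e. by (3). By boundary uniqueness, these equalities hold in $\mathbb C^+$. If the zeros of $D$ accumulate at a point $x_*$, then the $x$-derivatives also agree at $x_*$, so $P(x_*,\cdot)=I$. Lemma 3 then gives $q=\tilde q$.

Thus, for $q\ne\tilde q$, the zeros of $D$ are isolated and $\theta(\tilde q)-\theta(q)=\int_0^1D\ne0$.

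Finally, let $q_0\in L^1$. The Volterra estimate $|y_\pm|\le e^{\|q_0\|_1/|k|}$ shows that every $E>0$ has finite order. Solutions at positive energy are asymptotically free, so no $E>0$ is a half-line eigenvalue. Only $0$ can be exceptional. ∎

## 7. Proof of Theorem 3

We work at $+\infty$; the other end follows by reflection. Let $p_1$ be the bounded primitive of $p_+$ with mean zero. For $x\ge1$ take $Q=p_1/x$ and $V=v+p_1/x^2$. Doing the same at $-\infty$ and interpolating $Q$ on $[-1,1]$ shows that $q\in\mathcal S$. Integration by parts and Parseval's identity give
$$|\mathcal M(p_1e^{-2i\omega x})|=\gamma_+(\omega),\qquad\mathcal M(p_1^2)=2\sum_{\omega>0}\gamma_+(\omega)^2 .$$

Let $k$ be real and let $u$ be a real solution. Put $z=e^{-ikx}(u^{[1]}+iku)$ and $Y=(u,xu^{[1]})^{\mathsf T}$. By (8),
$$z'=-Qe^{-2ikx}\bar z+Ue^{-ikx}u, \tag{16}$$
$$xY'=\begin{pmatrix}p_1&1\\x^2(U-k^2)&1-p_1\end{pmatrix}Y. \tag{17}$$

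**Finite order.** Fix $\omega\ge0$, and assume $v=O(x^{-2})$ if $\omega=0$. Let $\delta=|k-\omega|>0$ be small. The integrals of $p_1e^{-2ikx}$ over intervals are $O(1/\delta)$. In the periodic case this follows by summing a geometric series. Hence
$$n(x)=\int_x^\infty Qe^{-2ikt}\,dt\qquad\text{satisfies}\qquad|n(x)|\le\frac{C_1}{\delta x}.$$
For $x\ge X:=2C_1/\delta$, the function $\xi=z-n\bar z$ is comparable to $z$. By (16),
$$|\xi'|\le C\big(|nQ|+|U|/|k|\big)|\xi| .$$
The integral of this coefficient over $[X,\infty)$ is bounded uniformly in $k$. So $|z(x)|\le C|z(X)|$ for $x\ge X$.

On $[1,X]$, Gronwall's inequality bounds the growth by a fixed power of $X$. For $\omega>0$ use (16). For $\omega=0$ use (17), whose matrix is uniformly bounded on $[1,X]$.

Thus $\sup_{x\ge0}\|\Phi(x,k^2)\|\le C\delta^{-N}$ for some $N$. By (10), every $E>0$ has finite order, and so does $E=0$ when $v=O(x^{-2})$.

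**Positive half-line eigenvalues.** Take $k=\omega>0$ and $\chi=\mathcal M(p_1e^{-2i\omega x})$. Then
$$n_0(x)=\int_x^\infty\big(Qe^{-2i\omega t}-\chi/t\big)\,dt=O(1/x).$$
For large $x$, the function $\xi=z-n_0\bar z$ solves the real-linear system $\xi'=-\chi\bar\xi/x$ up to an integrable perturbation of the coefficients. The map $\xi\mapsto-\chi\bar\xi$ is diagonalizable, with eigenvalues $\pm\gamma_+(\omega)$.

Levinson's theorem [E, §1.3] gives a basis of solutions with the classical asymptotics
$$u=x^{\pm\gamma_+(\omega)}\big(\sin(\omega x+\vartheta_\pm)+o(1)\big).$$
So a nonzero solution in $L^2(1,\infty)$ exists if and only if $\gamma_+(\omega)>\frac12$.

**Zero energy.** Assume the hypothesis of (c), with $\epsilon\le1$. At $k=0$ the matrix in (17) is $A_0+A_1(x)+O(x^{-\epsilon})$, where
$$A_0=\begin{pmatrix}0&1\\d&1\end{pmatrix},\qquad d=d_+-\mathcal M(p_1^2),$$
and $A_1$ is bounded with a bounded primitive $A_2$. The substitution $Y=(I+A_2/x)Y_1$ gives $xY_1'=(A_0+O(x^{-\epsilon}))Y_1$.

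In the variable $\log x$ this is an exponentially small perturbation of a constant system. It therefore has a basis of solutions asymptotic to those of the constant system [E, §§1.3, 1.10]. For this basis,
$$u\sim x^{1/2\pm\sqrt{d+1/4}},$$
with $x^{1/2}$ and $x^{1/2}\log x$ when $d=-\frac14$. So a nonzero solution in $L^2(1,\infty)$ exists if and only if $d>\frac34$.

**Conclusion.** In (a), only $0$ can be exceptional, so Theorem 2 applies. In (b) and (c), all energies have finite order, so Theorem 1 gives the stated criteria. In (d), $d_\pm=0$, and $\gamma_\pm$ equals $|A|/(4\omega)$ at $\omega$ and vanishes elsewhere. The first assertion of (d) follows from (c). The second follows from Theorem 2, since only $\omega^2$ can be exceptional. ∎
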